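\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Pp}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\ONE}{\mathbf{1}}

\begin{document}

\title{Scale function approach to long exit times\\ from an unstable equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bakhtin and Pajor-Gyulai found the exact small noise asymptotics for the
probability that a one-dimensional diffusion lingers near a repelling
equilibrium, and for the side on which it then exits. We derive their theorem
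from a single application of It\^o's formula to the scale function, taken in a
frame that moves along a deterministic orbit. The error we obtain is relative,
uniformly in the starting point.
\end{abstract}

\section{Introduction}\label{sec:intro}

A diffusion with noise of size $\e$, started at a repelling equilibrium with
expansion rate $\lambda$, leaves a fixed neighborhood of it at a time $\tau$
close to $\lambda^{-1}\log\e^{-1}$. This goes back to Kifer~\cite{Kif81}, and
the random correction of order one was described by Day~\cite{Day95}, see
also~\cite{Bak08}. Much longer stays are polynomially unlikely.
Mikami~\cite{Mik95} identified the exponent, and Bakhtin and
Pajor-Gyulai~\cite{BPG19}, motivated by rare transitions in noisy heteroclinic
networks, proved in one dimension that
\begin{equation}\label{eq:informal}
\Pp\Big(\tau>\frac{\alpha}{\lambda}\log\e^{-1}\Big)=\Lambda\e^{\alpha-1}(1+o(1)),
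\qquad \alpha>1,
\end{equation}
with an explicit $\Lambda$. They also found the limiting exit distribution
conditioned on this event.

The proof in~\cite{BPG19} rests on density estimates from Malliavin calculus,
as does the multidimensional extension by Bakhtin and Chen~\cite{BC21}. The
simplest earlier proof that we know is the elementary one given by Bakhtin and
Pajor-Gyulai in~\cite{BPG20}. It linearizes the drift, treats the exits from a
shrinking neighborhood and from the full interval separately, couples the
diffusion to a Gaussian process, and proves a conditional equidistribution lemma
for that process. All three proofs rely on a Gaussian approximation that is
valid for a limited time, and they reach large $\alpha$ by iterating it.

In this paper, we obtain~\eqref{eq:informal} for all $\alpha$ at once from one
martingale computation. We need no change of coordinates, coupling, density
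estimate, large deviation bound, or iteration.

\medskip

Here is the setting. Let $\cI=[q_-,q_+]$ with $q_-<0<q_+$, let $W$ be a standard
Brownian motion, and let $X=X_\e$ solve
\begin{equation}\label{eq:SDE}
dX(t)=b(X(t))\,dt+\e\sigma(X(t))\,dW(t).
\end{equation}
The coefficients are globally Lipschitz, $b\in\cC^2(\R)$, and $\sigma(0)>0$.
The origin is the only zero of $b$ in $\cI$, and $\lambda=b'(0)>0$. These
conditions are implied by those of~\cite{BPG19}. Note that $\sigma$ may vanish
away from the origin. We set
\[
\tau=\tau^\e_\cI=\inf\{t\ge0:\ X(t)\in\partial\cI\},
\]
and the event $\{X(\tau)=q_\pm\}$ is understood to include $\tau<\infty$. The
letters $C,c$ denote positive constants that depend only on $b,\sigma,\cI$ and
may change from line to line.

Let $(S^t)_{t\in\R}$ be the flow of $\dot y=b(y)$, and let
\begin{equation}\label{eq:f}
f(q)=\lim_{t\to\infty}e^{\lambda t}S^{-t}q,\qquad q\in\cI.
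\end{equation}
For $q\ne0$, this limit is finite, nonzero, and of the same sign as $q$. Indeed,
$b(y)/y\ge c$ on $\cI\setminus\{0\}$, so $|S^{-t}q|\le Ce^{-ct}$, and therefore
$\frac{d}{dt}\log|e^{\lambda t}S^{-t}q|=\lambda-b(S^{-t}q)/S^{-t}q=O(e^{-ct})$
is integrable. We use no other property of $f$. Finally, let
\[
\psi(x)=\sqrt{\frac{\lambda}{\pi}}\,\frac{1}{\sigma(0)}\,e^{-\lambda x^2/\sigma^2(0)}.
\]

\begin{theorem}\label{thm:main}
Let $X(0)=\e x$, and let $K(\e)\ge0$ satisfy
\begin{equation}\label{eq:K}
\lim_{\e\to0}\e^{\gamma}K(\e)=0\qquad\text{for all }\gamma>0.
\end{equation}
Fix $\alpha>1$ and $s\in\R$, and put $T=\frac{\alpha}{\lambda}\log\e^{-1}+s$.
Then, as $\e\to0$, uniformly in $|x|\le K(\e)$,
\begin{align}
\Pp(\tau>T)&=\big(|f(q_+)|+|f(q_-)|+o(1)\big)\,e^{-\lambda s}\psi(x)\,\e^{\alpha-1},
\label{eq:tail}\\
\Pp\big(\tau>T,\ X(\tau)=q_\pm\big)&=\big(|f(q_\pm)|+o(1)\big)\,e^{-\lambda s}\psi(x)\,\e^{\alpha-1}.
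\label{eq:joint}
\end{align}
In particular,
\begin{equation}\label{eq:claim1}
\lim_{\e\to0}\sup_{|x|\le K(\e)}\left|\e^{-(\alpha-1)}
\Pp\Big(\tau>\frac{\alpha}{\lambda}\log\e^{-1}\Big)
-\psi(x)\big(|f(q_+)|+|f(q_-)|\big)\right|=0
\end{equation}
and
\begin{equation}\label{eq:claim2}
\lim_{\e\to0}\sup_{|x|\le K(\e)}\left|
\Pp\Big(X(\tau)=q_\pm\ \Big|\ \tau>\frac{\alpha}{\lambda}\log\e^{-1}\Big)
-\frac{|f(q_\pm)|}{|f(q_+)|+|f(q_-)|}\right|=0.
\end{equation}
\end{theorem}

\begin{remark}
Relations \eqref{eq:claim1} and \eqref{eq:claim2} are Theorem~1.1
of~\cite{BPG19}. Relation~\eqref{eq:joint} is Theorem~1.1 of~\cite{BPG20}, except
that the error there is $o(\e^{\alpha-1})$, without the factor $\psi(x)$. Since
$\psi(K(\e))$ may tend to zero, it is this factor that lets us deduce the
uniformity in~\eqref{eq:claim2} by division.
\end{remark}

The plan of the proof comes from the following picture. A diffusion started at
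$y$ escapes to the right with probability close to $H(y)$, where $H$ is a scale
function normalized to increase from $0$ to $1$. To exit through $q_+$ by time
$T$, it has to escape to the right \emph{of the orbit} $r(t)=S^{t-T}q_+$, which
reaches $q_+$ at time $T$. If $b$ is linear and $\sigma$ is constant, then $X-r$
solves the same equation as $X$, so the probability of this should be close to
$H(y-r(0))$. A late exit through $q_+$ should thus have probability
\[
H(y)-H(y-r(0))\approx H'(y)\,r(0)\approx H'(y)f(q_+)e^{-\lambda T},
\]
which is~\eqref{eq:joint}. For general coefficients, $H(X-r)$ is not a
martingale. The key observation is that its drift is proportional to $r$, so it
can be absorbed by running the orbit slightly faster or slower. In
Section~\ref{sec:proof}, we state the resulting two-sided bound and deduce the
theorem. The bound is proved in Section~\ref{sec:frame}.

Both ingredients are classical. Computing exit probabilities by stopping the
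scale function is textbook material~\cite[Section~5.5]{KS91}; for its use near
unstable points, see, e.g.,~\cite{GM13}. Trapping a solution of a parabolic
equation between suitably displaced copies of a monotone profile is familiar
from the work of Fife and McLeod~\cite{FM77} on travelling fronts. We have not
seen the two combined for the present problem.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We begin with the scale function. Fix $\rho>0$ such that
$[-\rho,\rho]\subset\cI$ and $\sigma>0$ on $[-\rho,\rho]$. Define a continuous
function $\beta$ on $\R$ by
\[
\beta(w)=\frac{b(w)}{\sigma^2(w)}\quad\text{for }|w|\le\rho,\qquad
\beta(w)=\beta(\pm\rho)\frac{|w|}{\rho}\quad\text{for }\pm w>\rho,
\]
and set
\[
V(w)=2\int_0^w\beta(v)\,dv,\qquad
Z=\int_{\R}e^{-V(v)/\e^2}dv,\qquad
H(w)=\frac1Z\int_{-\infty}^we^{-V(v)/\e^2}dv.
\]
We have $c\le\beta(w)/w\le C$ for $w\neq 0$, and
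$\beta(w)=\lambda w/\sigma^2(0)+O(w^2)$ near $0$. Hence $V(w)\ge cw^2$ on $\R$,
and $V(w)=\lambda w^2/\sigma^2(0)+O(|w|^3)$ near $0$. The function $H=H_\e$ is
$\cC^2$, increases from $0$ to $1$, and solves
\begin{equation}\label{eq:ODE}
\frac{\e^2}{2}H''=-\beta H'.
\end{equation}
By dominated convergence,
$Z/\e=\int_\R e^{-V(\e u)/\e^2}du\to\sigma(0)\sqrt{\pi/\lambda}$. It follows that,
for small $\e$,
\begin{equation}\label{eq:H-global}
0<H'(w)\le C\e^{-1}e^{-cw^2/\e^2},\qquad w\in\R,
\end{equation}
and, since $\e (K(\e)+1)^3\to0$,
\begin{equation}\label{eq:H-local}
\e H'(\e u)=\psi(u)(1+o(1))\qquad\text{uniformly in }|u|\le K(\e)+1.
\end{equation}

The next statement is the only probabilistic input. Its proof is given in
Section~\ref{sec:frame}.

\begin{proposition}\label{prop:main}
Let $\kappa=\e^{1/3}$. There are $C,c,\e_0>0$ such that for all $\e<\e_0$, all
$T\ge0$, and all starting points $X(0)=y\in(q_-,q_+)$,
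\begin{align}
\Pp\big(\tau\le T,\ X(\tau)=q_+\big)&\le
H\big(y-S^{-T-\kappa(T+1)}q_+\big)+C(T+1)e^{-c/\e},\label{eq:upper}\\
\Pp\big(\tau\le T,\ X(\tau)=q_+\big)&\ge
H\big(y-S^{-T+\kappa(T+1)}q_+\big)-C(T+1)e^{-c/\e}.\label{eq:lower}
\end{align}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All error terms below are uniform in $|x|\le K(\e)$. Put
\[
m=\e^{-1}e^{-\lambda T}\psi(x)=e^{-\lambda s}\psi(x)\,\e^{\alpha-1},
\]
and let $a$ be either of the two points $S^{-T\pm\kappa(T+1)}q_+$. Since
$T\to\infty$ and $\kappa(T+1)\to0$, definition~\eqref{eq:f} gives
$a=(f(q_+)+o(1))e^{-\lambda T}$. By the mean value theorem,
\[
H(\e x)-H(\e x-a)=aH'(\e u)\qquad\text{for some $u$ with }
|u-x|\le a/\e=O(\e^{\alpha-1}).
\]
By~\eqref{eq:K}, $u^2-x^2\to0$, so $\psi(u)=\psi(x)(1+o(1))$.
Thus~\eqref{eq:H-local} yields
\[
H(\e x-a)=H(\e x)-\big(f(q_+)+o(1)\big)m.
\]
Moreover, $(T+1)e^{-c/\e}=o(m)$, because $\psi(x)\ge ce^{-CK^2(\e)}$ and
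$\e K^2(\e)\to0$. So the two bounds of Proposition~\ref{prop:main} agree up to
$o(m)$:
\begin{equation}\label{eq:right}
\Pp\big(\tau\le T,\ X(\tau)=q_+\big)=H(\e x)-\big(|f(q_+)|+o(1)\big)m.
\end{equation}
The process $-X$ satisfies our assumptions on $[-q_+,-q_-]$, with drift
$-b(-\,\cdot)$, diffusion coefficient $\sigma(-\,\cdot)$, and Brownian motion
$-W$. This reflection replaces $H$ by $1-H(-\,\cdot)$ and $f$ by $-f(-\,\cdot)$,
and $\psi$ is even. Hence~\eqref{eq:right} applied to $-X$ reads
\begin{equation}\label{eq:left}
\Pp\big(\tau\le T,\ X(\tau)=q_-\big)=1-H(\e x)-\big(|f(q_-)|+o(1)\big)m.
\end{equation}
Adding \eqref{eq:right} and \eqref{eq:left}, we obtain~\eqref{eq:tail}.

Now replace $\alpha$ by $\alpha+1$. Then $T$ becomes
$T'=T+\lambda^{-1}\log\e^{-1}$, and $m$ becomes $\e m$. Subtracting
\eqref{eq:right} and \eqref{eq:left} from their versions for $T'$, we get
\[
\Pp\big(T<\tau\le T',\ X(\tau)=q_\pm\big)=\big(|f(q_\pm)|+o(1)\big)m,
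\]
while \eqref{eq:tail} for $T'$ gives $\Pp(\tau>T')=O(\e m)$. This
proves~\eqref{eq:joint}. Finally, take $s=0$. Since $\psi$ is bounded,
\eqref{eq:tail} implies~\eqref{eq:claim1}, and dividing \eqref{eq:joint} by
\eqref{eq:tail} gives~\eqref{eq:claim2}.
\end{proof}

\begin{remark}
The proof uses~\eqref{eq:K} only through $\e K^3(\e)\to0$ and
$\e^{\alpha-1}K(\e)\to0$. So the theorem also holds for $K(\e)=\e^{-\gamma}$ with
$0<\gamma<\min\{1/3,\alpha-1\}$.
\end{remark}

\section{The moving frame and the proof of Proposition~\ref{prop:main}}\label{sec:frame}

We first record the estimate that makes the moving frame work. Let
$q^*=S^1q_+$. A nonconstant orbit contains no zeros of $b$, so $b>0$ on
$(0,q^*]$. As $b'(0)>0$, we have $b(r)\ge cr$ on $[0,q^*]$. Define
\[
D(w,r)=b(w+r)-b(r)-\sigma^2(w+r)\beta(w).
\]
If $|w|\le\rho$, then $b(w)=\sigma^2(w)\beta(w)$. Together with $b(0)=0$, this gives
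\[
D(w,r)=\int_0^r\big(b'(w+v)-b'(v)\big)\,dv+\beta(w)\big(\sigma^2(w)-\sigma^2(w+r)\big).
\]
Since $b'$ and $\sigma^2$ are Lipschitz on bounded sets and $|\beta(w)|\le C|w|$,
both terms are bounded by $C|w|r$ for $0\le r\le q^*$. Therefore,
\begin{equation}\label{eq:key}
|D(w,r)|\le C|w|\,b(r),\qquad |w|\le\rho,\quad 0\le r\le q^*.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $\delta=\e^{1/2}$, so that $\delta/\kappa\to0$. We take $\e$ so small that
$\kappa<1$, $\delta\le\rho$, and
\begin{gather}
|D(w,r)|\le\kappa b(r)\qquad\text{for }|w|\le\delta,\ 0\le r\le q^*,\label{eq:absorb}\\
S^{-\kappa}q_+\le q_+-\delta,\qquad S^{\kappa}q_+\ge q_++\delta.\label{eq:gap}
\end{gather}
This is possible by~\eqref{eq:key} and because $b(q_+)>0$. Also,
\eqref{eq:H-global} implies
\begin{equation}\label{eq:H-tails}
\sup_{|w|\ge\delta}H'(w)+H(-\delta)+\big(1-H(\delta)\big)\le Ce^{-c/\e}.
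\end{equation}

For $k\in\{\kappa,-\kappa\}$, consider the orbit of $q_+$ run at speed $1+k$:
\[
r(t)=S^{-k-(1+k)(T-t)}q_+,\qquad 0\le t\le T.
\]
It increases, takes values in $(0,q^*]$, and satisfies
\[
\dot r=(1+k)b(r),\qquad r(0)=S^{-T-k(T+1)}q_+,\qquad r(T)=S^{-k}q_+.
\]
Let $\xi(t)=X(t)-r(t)$ and $\theta=\tau\wedge T$. By It\^o's formula
and~\eqref{eq:ODE},
\begin{equation}\label{eq:Ito}
\E H(\xi(\theta))=H(y-r(0))
+\E\int_0^\theta H'(\xi(t))\Big[D\big(\xi(t),r(t)\big)-k\,b(r(t))\Big]dt.
\end{equation}
The stochastic integral has mean zero because $H'$ is bounded and $\sigma$ is
bounded on $\cI$. If $|\xi(t)|\le\delta$, then by~\eqref{eq:absorb} the integrand
in~\eqref{eq:Ito} is nonpositive for $k=\kappa$ and nonnegative for $k=-\kappa$.
If $|\xi(t)|>\delta$, then by~\eqref{eq:H-tails} its absolute value is at most
$Ce^{-c/\e}$, since $\xi(t)$ and $r(t)$ stay in a fixed bounded set for
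$t\le\theta$.

It remains to compare $H(\xi(\theta))$ with the indicator of
$A=\{\tau\le T,\ X(\tau)=q_+\}$.

Take $k=\kappa$. On $A$, we have $\xi(\theta)\ge q_+-r(T)\ge\delta$
by~\eqref{eq:gap}. Hence $\ONE_A\le H(\xi(\theta))+1-H(\delta)$, and
\eqref{eq:H-tails}, \eqref{eq:Ito} give
\[
\Pp(A)\le\E H(\xi(\theta))+Ce^{-c/\e}\le H(y-r(0))+C(T+1)e^{-c/\e}.
\]
This is~\eqref{eq:upper}.

Take $k=-\kappa$. Outside $A$, either $\tau>T$, and then
$\xi(\theta)\le q_+-r(T)\le-\delta$ by~\eqref{eq:gap}, or $X(\theta)=q_-$, and
then $\xi(\theta)\le q_-\le-\delta$. Hence $\ONE_A\ge H(\xi(\theta))-H(-\delta)$,
and \eqref{eq:H-tails}, \eqref{eq:Ito} give
\[
\Pp(A)\ge\E H(\xi(\theta))-Ce^{-c/\e}\ge H(y-r(0))-C(T+1)e^{-c/\e}.
\]
This is~\eqref{eq:lower}.
\end{proof}

\begin{thebibliography}{BPG20}

\bibitem[Bak08]{Bak08}
\textsc{Y.~Bakhtin}.
Exit asymptotics for small diffusion about an unstable equilibrium.
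\emph{Stochastic Process. Appl.} \textbf{118}, no.~5, (2008), 839--851.

\bibitem[BC21]{BC21}
\textsc{Y.~Bakhtin} and \textsc{H.-B.~Chen}.
Long exit times near a repelling equilibrium.
\emph{Ann. Appl. Probab.} \textbf{31}, no.~2, (2021), 594--624. arXiv:1908.11840.

\bibitem[BPG19]{BPG19}
\textsc{Y.~Bakhtin} and \textsc{Z.~Pajor-Gyulai}.
Malliavin calculus approach to long exit times from an unstable equilibrium.
\emph{Ann. Appl. Probab.} \textbf{29}, no.~2, (2019), 827--850. arXiv:1710.03293.

\bibitem[BPG20]{BPG20}
\textsc{Y.~Bakhtin} and \textsc{Z.~Pajor-Gyulai}.
Tails of exit times from unstable equilibria on the line.
\emph{J. Appl. Probab.} \textbf{57}, (2020). doi:10.1017/jpr.2020.16. arXiv:1810.05341.

\bibitem[Day95]{Day95}
\textsc{M.~V.~Day}.
On the exit law from saddle points.
\emph{Stochastic Process. Appl.} \textbf{60}, no.~2, (1995), 287--311.

\bibitem[FM77]{FM77}
\textsc{P.~C.~Fife} and \textsc{J.~B.~McLeod}.
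The approach of solutions of nonlinear diffusion equations to travelling front solutions.
\emph{Arch. Rational Mech. Anal.} \textbf{65}, (1977), 335--361.

\bibitem[GM13]{GM13}
\textsc{G.~Giacomin} and \textsc{M.~Merle}.
Weak noise and non-hyperbolic unstable fixed points: sharp estimates on transit and exit times.
arXiv:1307.4255, (2013).

\bibitem[Kif81]{Kif81}
\textsc{Y.~Kifer}.
The exit problem for small random perturbations of dynamical systems with a hyperbolic fixed point.
\emph{Israel J. Math.} \textbf{40}, no.~1, (1981), 74--96.

\bibitem[KS91]{KS91}
\textsc{I.~Karatzas} and \textsc{S.~Shreve}.
\emph{Brownian Motion and Stochastic Calculus}.
Springer, New York, second ed., 1991.

\bibitem[Mik95]{Mik95}
\textsc{T.~Mikami}.
Large deviations for the first exit time on small random perturbations of dynamical systems with a hyperbolic equilibrium point.
\emph{Hokkaido Math. J.} \textbf{24}, no.~3, (1995), 491--525.

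\end{thebibliography}

\end{document}
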